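\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{cor}{Corollary}
\newtheorem{cla}{Claim}

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}

\newcommand{\fp}{\mathfrak p}
\newcommand{\fg}{\mathfrak g}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IF}{\mathbb F}
\newcommand{\ID}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\kb}{\bar k}

\title[Linear dependence in positive characteristic]{The local-global principle of linear dependence for abelian varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

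\begin{document}

\begin{abstract}
We solve Gajda's problem of detecting linear dependence for abelian varieties over finitely generated fields of characteristic $p$. We characterize the points which lie in a given finitely generated group modulo almost all primes, and we classify the abelian varieties which satisfy the local-global principle over every finite extension. For instance, if $B$ has geometric endomorphism ring $\IZ$, then $B^n$ satisfies it if and only if $n$ is at most the $p$--rank of $B$. The proof rests on a version of Ribet's Kummer theory for the prime $p$.
\end{abstract}

\maketitle

\vspace{4mm}
Let $k$ be an infinite, finitely generated field of characteristic $p$, and let $A\neq 0$ be an abelian variety over $k$. A \emph{prime} of $k$ is a closed point of a smooth variety over $\IF_p$ with function field $k$, and \emph{almost all} primes means all those in some non-empty open subset. For a global function field these are the usual notions. Take a point $P$ and a finitely generated subgroup $X$ of $A(\kb)$, together with a finite extension of $k$ over which they are rational. We say that $P$ lies \emph{locally} in $X$ if $(P\bmod\fp)$ lies in $(X\bmod\fp)$ for almost all primes $\fp$ of that extension. The choice of the extension does not matter. The problem of detecting linear dependence asks whether this condition forces $P$ to lie in $X$. In this note we determine exactly for which $A$ it does, and we describe all counterexamples.

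\vspace{4mm}
Gajda posed the problem for number fields, and \cite{Pe19} surveys that case. There the answer is positive up to a torsion point if the endomorphism ring is commutative (Weston \cite{We}), or if condition \eqref{ell} below holds (Banaszak and Kraso\'n \cite{BK}). It is positive for geometrically simple abelian varieties (Jossen \cite{Jo}), and negative for the cube of an elliptic curve (Jossen and Perucca \cite{JP}). We know of no earlier treatment of abelian varieties in characteristic $p$. The answer turns out to be different, because it is governed by the points of $p$--power order. Our results concern positive characteristic and membership in a subgroup only. They leave untouched the non-linear forms of the problem over number fields, such as Skolem's conjecture.

\vspace{4mm}
Put $R:=\End(A_{\kb})$. For any prime number $\ell$, including $\ell=p$, let $T_\ell A$ be the inverse limit of the groups $A(\kb)[\ell^n]$, and put $V_\ell A:=T_\ell A\otimes\IQ$. The dimension of $V_pA$ is the $p$--rank of $A$. Over $\kb$, the variety $A$ is isogenous to a product $\prod B_i^{n_i}$ with $B_i$ simple and pairwise non-isogenous. Let $D_i:=\End(B_i)\otimes\IQ$ and let $F_i$ be its centre. The space $V_\ell B_i$ is a direct sum of vector spaces over the completions $F_{i,w}$ at the places $w$ above $\ell$, and we denote their dimensions by $r_w(B_i)$. Consider the following two conditions, the first of which implies the second:
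\begin{align}
n_i\,[D_i:F_i] &\leq r_w(B_i) &&\text{for all $i$ and all places $w$ of $F_i$ above $p$,}\label{pp}\\
n_i\,[D_i:\IQ] &\leq 2\dim B_i &&\text{for all $i$.}\label{ell}
\end{align}

\begin{thmA}
Let $P$ range over the points and $X$ over the finitely generated subgroups of $A(\kb)$.
\begin{enumerate}
\item[(a)] If \eqref{pp} holds, then every $P$ which lies locally in $X$ belongs to $X$.
\item[(b)] If \eqref{ell} holds and \eqref{pp} fails, then every $P$ which lies locally in $X$ has $p$--power order modulo $X$, and arbitrarily large orders occur.
\item[(c)] If \eqref{ell} fails, then there are $P$ and $X$ such that $P$ lies locally in $X$ and has infinite order modulo $X$.
\end{enumerate}
\end{thmA}

If $\End(B_{\kb})=\IZ$, the principle therefore holds for $B^n$ precisely when $n$ is at most the $p$--rank of $B$. For a non-isotrivial elliptic curve $E$, the varieties $E$, $E^2$ and $E^3$ fall under (a), (b) and (c) respectively. A supersingular elliptic curve falls under (c), so the analogue of Jossen's theorem is false already in dimension one.

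\vspace{4mm}
We derive Theorem A from a description of the reduction maps which holds for every $A$. Let us call \emph{$\ell$--retraction} an $R$--linear map
$$\varphi: A(\kb)\longrightarrow A(\kb)[\ell^\infty]$$
which is the identity on $A(\kb)[\ell^\infty]$. This notion involves neither primes of $k$ nor Galois groups. Write $N_{\fp,\ell}$ for the group of points in $A(k)$ whose reduction modulo $\fp$ has order prime to $\ell$.

\begin{thmB}
For almost all $\fp$, each of the groups $N_{\fp,\ell}$ has the form $A(k)\cap\ker\varphi$ for an $\ell$--retraction $\varphi$. Conversely, for every prime number $\ell$ and every $\ell$--retraction $\varphi$, the primes $\fp$ with $N_{\fp,\ell}=A(k)\cap\ker\varphi$ are Zariski dense.

Consequently, $P$ lies locally in $X$ if and only if $\varphi(P)\in\varphi(X)$ for every prime number $\ell$ and every $\ell$--retraction $\varphi$.
\end{thmB}

The principle can often be restored by using several primes at once. Say that \emph{$m$ primes suffice for $A$} if, whenever $P\notin X$, every non-empty open set contains primes $\fp_1,\dots,\fp_m$ such that the image of $P$ in the product of the $m$ reductions is not in the image of $X$.

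\begin{cor}\label{several}
For $m\geq1$, $m$ primes suffice for $A$ if and only if $n_i[D_i:F_i]\leq m\,r_w(B_i)$ for all $i$ and all $w$ above $p$. Such an $m$ exists if and only if, for every finite extension of $k$, the points of $A$ over its perfect closure form a finitely generated group. In that case one can take $m=\dim A$.
\end{cor}

We also obtain the analogue of Larsen's solution of the support problem \cite{La}, in the $\ell$--adic form considered by Perucca \cite{Pe09}. The value $\ell=p$ is allowed.

\begin{cor}\label{support}
Let $P,Q\in A(k)$ and let $\ell$ be a prime number. If $\ell=p$, assume that no $B_i$ has $p$--rank zero. Suppose that, for almost all $\fp$, the $\ell$--adic valuation of the order of $(Q\bmod\fp)$ exceeds that of the order of $(P\bmod\fp)$ by at most a constant. Then a non-zero multiple of $Q$ belongs to $RP$.
\end{cor}

Several ideas in the proofs come from earlier work. The counterexamples extend the trace zero construction of \cite{JP}. Controlling reductions through Kummer extensions and Frobenius elements close to the identity is a familiar technique over number fields, see \cite{La,Pi,Jo}. Claim~\ref{kummer} below follows Ribet's method \cite{Ri}. For $\ell=p$ it depends on a theorem of D'Addezio \cite{DA}, which for curves is essentially due to Tsuzuki \cite{Ts}, and we apply that theorem by adapting an argument of Ambrosi \cite{Am}.

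\vspace{4mm}
We now fix the notation for the proofs. All our statements allow us to replace $k$ by a finite extension. So we assume that the elements of $R$, and the finitely many points under consideration, are defined over $k$. The group $\Lambda:=A(k)$ is an $R$--module, and it is finitely generated by the Lang--N\'eron theorem. Choose a smooth variety $U$ with function field $k$ such that $A$ extends to an abelian scheme $\cA$ over $U$ with constant Newton polygon, and such that the elements of $R$ and $\Lambda$ extend. From now on primes are closed points of $U$.

Once $\ell$ is chosen, we abbreviate
$$T:=T_\ell A,\qquad V:=V_\ell A,\qquad W:=A(\kb)[\ell^\infty],\qquad R_\ell:=R\otimes\IQ_\ell .$$
The algebra $R_\ell$ is semisimple. Let $\tr:R\to\IZ$ be the trace of left multiplication on $R$. The discriminant $\Delta$ of the bilinear form $\tr(ab)$ is a non-zero integer.

We view $V$ as the group of sequences $(w_n)_{n\geq0}$ in $W$ with $\ell w_{n+1}=w_n$. The map $\pi:V\to W$ given by $w_0$ is surjective with kernel $T$. A homomorphism $f$ from a uniquely $\ell$--divisible group to $W$ lifts uniquely through $\pi$, namely by $x\mapsto (f(\ell^{-n}x))_n$. The same holds for $\IQ_\ell\to\IQ_\ell/\IZ_\ell$. Since $A(\kb)/W$ is uniquely $\ell$--divisible, the $\ell$--retractions are obtained from any one of them, say $\varphi_0$, as the maps
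\begin{equation}\label{torsor}
\varphi_0+\pi\circ h\qquad\text{with}\qquad h\in\Hom_R(A(\kb),V).
\end{equation}
Note that such an $h$ vanishes on $W$, because $V$ is torsion free.

\vspace{4mm}
Put $G_k:=\Aut(\kb/k)$, and let $\Lambda_\infty$ be the group of those $x\in A(\kb)$ for which some $\ell^nx$ lies in $\Lambda$. We have $gx-x\in W$ for all $x\in\Lambda_\infty$ and $g\in G_k$. The action of $G_k$ on $\Lambda_\infty$ is unramified over $U$. This is standard for $\ell\neq p$. For $\ell=p$, the constancy of the $p$--rank makes $\cA[p^n]$ an extension of a finite \'etale group scheme by an infinitesimal one, $\cA[p^n]^0$ \cite[II.4]{Me}. For $x\in\Lambda$, the quotient of $[p^n]^{-1}(x)$ by $\cA[p^n]^0$ is then finite \'etale over $U$, and it has the same geometric points as $[p^n]^{-1}(x)$.

Let $\fp$ be a prime with residue field $\kappa$. A regular system of parameters at $\fp$ defines a valuation of $k$ centred at $\fp$, with residue field $\kappa$. Let $v$ be an extension of it to $\kb$. Reduction at $v$ is an $R$--linear map from $A(\kb)$ to the torsion group $\cA(\bar\kappa)$. By the previous paragraph it identifies $W$ with $\cA(\bar\kappa)[\ell^\infty]$. Taking the $\ell$--primary component of the reduction thus defines an $\ell$--retraction $\varphi_v$, and
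$$N_{\fp,\ell}=\Lambda\cap\ker\varphi_v .$$
This proves the first assertion of Theorem B. A \emph{Frobenius at $v$} is an element $\sigma\in G_k$ which fixes $v$ and induces the Frobenius of $\bar\kappa/\kappa$. It commutes with $\varphi_v$. Each power $\sigma^N$ with $N\geq1$ fixes only finitely many elements of $W$, since these correspond to points over a finite field.

\vspace{4mm}
A vector $u$ in an $R_\ell$--module will be called \emph{free} if its annihilator in $R_\ell$ is zero.

\begin{cla}\label{count}
Let $m\geq1$. The module $V^m$ contains a free vector if and only if $n_i[D_i:F_i]\leq m\,r_w(B_i)$ for all $i$ and all $w$ above $\ell$. For $\ell\neq p$ this means $n_i[D_i:\IQ]\leq 2m\dim B_i$ for all $i$. If there is a free vector for $\ell=p$, then there is one for every $\ell$.
\end{cla}

The simple factors of $R_\ell$ are the algebras $\Mat(n_i,D_i\otimes_{F_i}F_{i,w})$, which have dimension $n_i^2[D_i:F_i]$ over $F_{i,w}$. The corresponding part of $V^m$ has dimension $m\,n_i\,r_w(B_i)$. A module over a simple algebra contains a copy of the algebra exactly when its dimension is at least that of the algebra. This gives the first assertion. For $\ell\neq p$ the module $V_\ell B_i$ is free over $F_i\otimes\IQ_\ell$, because endomorphisms have rational characteristic polynomials. Hence $r_w(B_i)=2\dim B_i/[F_i:\IQ]$, which gives the second assertion. Finally, multiply the inequalities at $p$ by $[F_{i,w}:\IQ_p]$ and sum over $w$. We get $n_i[D_i:\IQ]\leq m\dim V_pB_i\leq m\dim B_i$, and the claim is proved.

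\vspace{4mm}
We turn to the counterexamples. As $\kb$ is not algebraic over $\IF_p$, each group $B_i(\kb)$ has infinite rank \cite[Theorem 10.1]{FJ}. So every simple $R\otimes\IQ$--module occurs infinitely often in $A(\kb)\otimes\IQ$, and we can choose a point $Z\in A(\kb)$ whose annihilator in $R$ is zero. After enlarging $k$ we have $Z\in\Lambda$.

\begin{cla}\label{trace}
Suppose that $V^m$ contains no free vector. Let $\fp_1,\dots,\fp_m$ be primes, and let $I$ be the left ideal of those $a\in R$ for which $aZ$ reduces to zero at each of them. Then $\Delta\in\tr(I)\,\IZ_\ell$.
\end{cla}

The $\ell$--primary components of the $m$ reductions of $Z$ form an element of $W^m$, whose annihilator in $R\otimes\IZ_\ell$ is $I\otimes\IZ_\ell$. Write this element as $\pi(u)$ with $u\in V^m$. Since $u$ is not free, there is an element $b\in R\otimes\IZ_\ell$, not divisible by $\ell$, with $bu=0$. In particular $b\in I\otimes\IZ_\ell$. Choose a $\IZ_\ell$--linear form $f$ on $R\otimes\IZ_\ell$ with $f(b)=1$. By the definition of $\Delta$, the form $\Delta f$ equals $x\mapsto\tr(ax)$ for some $a\in R\otimes\IZ_\ell$. Then $ab$ lies in $I\otimes\IZ_\ell$ and has trace $\Delta$, as required.

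\vspace{4mm}
Now put $P:=\Delta Z$ and, for $s\geq1$,
$$X_\infty:=\{MZ \mid M\in R,\ \tr M=0\},\qquad X_s:=\{MZ\mid M\in R,\ \tr M\equiv0 \bmod p^s\}.$$
The integer $t:=\Delta\tr(1)$ is non-zero. Hence $P$ has infinite order modulo $X_\infty$, and it has order $p^s/\gcd(p^s,t)$ modulo $X_s$.

Suppose that \eqref{ell} fails, and let $\fp$ be any prime. By Claim~\ref{count}, we may apply Claim~\ref{trace} with $m=1$ to every $\ell$. So $\Delta\in\tr(I)$, and there is $a\in I$ with $\tr a=t$. The endomorphism $M:=\Delta-a$ has trace zero, and $MZ$ is congruent to $P$ modulo $\fp$. This proves part (c) of Theorem A.

Suppose instead that $(V_pA)^m$ contains no free vector. For any $m$ primes, Claim~\ref{trace} provides $a\in I$ with $\tr a\equiv t\bmod p^s$. Then $(\Delta-a)Z$ lies in $X_s$ and is congruent to $P$ modulo all these primes. Letting $s$ grow, we obtain the examples in part (b) of Theorem A, and we see that $m$ primes do not suffice for $A$.

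\vspace{4mm}
For the positive results, let $P\in\Lambda$ and $X\subseteq\Lambda$ be arbitrary again.

\begin{cla}\label{separate}
Suppose that $V^m$ contains a free vector, and that the order of $P$ modulo $X$ is infinite or divisible by $\ell$. Then there are $\ell$--retractions $\varphi_1,\dots,\varphi_m$ such that the map $\varphi:=(\varphi_1,\dots,\varphi_m)$ satisfies $\varphi(P)\notin\varphi(X)$.
\end{cla}

Choose a homomorphism $\chi:\Lambda\to\IQ_\ell/\IZ_\ell$ with $\chi(X)=0$ and $\chi(P)\neq0$. A linear form $T\to\IZ_\ell$ induces maps $V\to\IQ_\ell$ and $W\to\IQ_\ell/\IZ_\ell$, which we denote by the same letter, and every character of $W$ arises in this way. We regard an $m$--tuple $\lambda=(\lambda_1,\dots,\lambda_m)$ of such forms as a linear form on $V^m$, and impose two conditions on it:
\begin{enumerate}
\item[(i)] the character $\lambda_1+\dots+\lambda_m$ agrees with $\chi$ on $\Lambda\cap W$;
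\item[(ii)] the map $a\mapsto\lambda\circ a$ is injective on $R_\ell$.
\end{enumerate}
Since $\Lambda\cap W$ is finite, (i) defines a non-empty $\ell$--adically open subset of the dual of $V^m$. Condition (ii) defines a Zariski open subset. It is non-empty as well: if $u$ is free, it contains every linear form which sends $au$ to $\tr a$ for all $a\in R_\ell$. So we can fix $\lambda$ satisfying both conditions.

By (i), and because $\IQ_\ell/\IZ_\ell$ is divisible, $\chi$ extends to a character of $A(\kb)$ which agrees with $\sum\lambda_j$ on $W$. Let $\varphi_0$ be any $\ell$--retraction. The character $\chi-\sum\lambda_j\circ\varphi_0$ vanishes on $W$, so it lifts to a homomorphism $\psi:A(\kb)\to\IQ_\ell$.

Make $\Hom(R,\IQ_\ell)$ into a left $R_\ell$--module by $(bf)(a):=f(ab)$. The map
$$V^m\longrightarrow\Hom(R,\IQ_\ell),\qquad u\longmapsto\big(a\mapsto\lambda(au)\big)$$
is $R_\ell$--linear, and it is surjective by (ii). As $R_\ell$ is semisimple, it has an $R_\ell$--linear section $\theta$. Define $h=(h_1,\dots,h_m):A(\kb)\to V^m$ by $h(x):=\theta\big(a\mapsto\psi(ax)\big)$. This map is $R$--linear, and evaluation at $a=1$ gives $\lambda\circ h=\psi$. The retractions $\varphi_j:=\varphi_0+\pi\circ h_j$ therefore satisfy $\sum\lambda_j\circ\varphi_j=\chi$. Since $\chi$ kills $X$ but not $P$, the claim follows.

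\vspace{4mm}
Let us grant for the moment the second assertion of Theorem B, and deduce the remaining statements. The point $(P\bmod\fp)$ lies in $(X\bmod\fp)$ if and only if $P\in X+N_{\fp,\ell}$ for all $\ell$. The last assertion of Theorem B thus follows from the first two.

Suppose that $P$ lies locally in $X$. By Theorem B and Claim~\ref{separate}, the order of $P$ modulo $X$ is finite and prime to $\ell$ whenever $V_\ell A$ contains a free vector. By Claim~\ref{count} this applies to all $\ell\neq p$ under \eqref{ell}, and to all $\ell$ under \eqref{pp}. This completes the proof of Theorem A.

The same reasoning shows that $m$ primes suffice if $(V_pA)^m$ contains a free vector: given $P\notin X$, apply Claim~\ref{separate} to a suitable $\ell$, and use Theorem B to find a prime for each $\varphi_j$. We have already proved the converse. A suitable $m$ exists exactly when $R_p$ acts faithfully on $V_pA$. In that case a basis of $V_pA$, completed by zeros, is a free vector in $(V_pA)^{\dim A}$. Now enlarge $k$ so that every $B_i$ is defined over $k$ and has positive rank. The main theorem of \cite{Am} says that the group of points of $A$ over the perfect closure of $k$ is then finitely generated if and only if no non-zero idempotent of $R_p$ kills $V_pA$. This is the same as faithfulness, and Corollary~\ref{several} follows.

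For Corollary~\ref{support}, suppose that no non-zero multiple of $Q$ lies in $RP$. Then $A(\kb)\otimes\IQ$ has a simple $R\otimes\IQ$--quotient in which $P$ vanishes and $Q$ does not. This quotient embeds in $V$, because all $V_\ell B_i$ are non-zero. We obtain $h\in\Hom_R(A(\kb),V)$ with $h(P)=0$ and $h(Q)\neq0$. Under the retractions $\varphi_0+\pi\circ\ell^{-s}h$ the image of $P$ does not depend on $s$, while the order of the image of $Q$ tends to infinity with $s$. By Theorem B this contradicts the hypothesis.

\vspace{4mm}
It remains to realize a given retraction by reduction maps. Let $\tau\in G_k$ act trivially on $W$. Then $x\mapsto\tau x-x$ is an $R$--linear map $\Lambda_\infty/W\to W$. Hence
$$\tau x=x+\pi c_\tau(x)\qquad\text{for all }x\in\Lambda_\infty,$$
with a unique element $c_\tau$ of the finite dimensional $\IQ_\ell$--vector space
$$H:=\Hom_R(\Lambda_\infty,V)=\Hom_R(\Lambda,V).$$
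The maps $c_\tau$ form a compact subgroup $C$ of $H$.

\begin{cla}\label{kummer}
For every prime number $\ell$, including $\ell=p$, the group $C$ is open in $H$.
\end{cla}

We postpone the proof and first finish that of Theorem B. Let $\varphi$ be an $\ell$--retraction. Choose any prime, a valuation $v$ above it as before, and a Frobenius $\sigma$ at $v$. By \eqref{torsor} we can write $\varphi=\varphi_v+\pi\circ h$. If $N\geq 1$ is sufficiently divisible, then $\sigma^N$ is as close to the identity of $V$ as we wish. By Claim~\ref{kummer} we can therefore choose $N$ and $\tau$ such that
$$c_\tau=(\sigma^N-1)\circ h\qquad\text{on }\Lambda_\infty .$$
Put $\gamma:=\tau\sigma^N$. For $x\in\Lambda_\infty$ the point $\sigma^Nx-x$ lies in $W$, so $h$ and $c_\tau$ vanish on it. We find
\begin{equation}\label{commute}
\begin{split}
\varphi(\gamma x)&=\varphi(\sigma^Nx)+\pi c_\tau(x)=\sigma^N\varphi_v(x)+\pi\big(h(x)+c_\tau(x)\big)\\
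&=\sigma^N\varphi(x)=\gamma\varphi(x).
\end{split}
\end{equation}
The elements of $W$ fixed by $\gamma$ are those fixed by $\sigma^N$. They form a finite group, killed by $\ell^d$, say.

Let $x_1,\dots,x_r$ generate $\Lambda$, and choose $y_j$ with $\ell^dy_j=x_j$. Let $\Sigma$ be the finite subset of $\Lambda_\infty$ consisting of the $y_j$, the $\varphi(y_j)$ and the elements of $W[\ell^{d+1}]$. By Chebotarev's theorem for $U$ \cite[Theorem 7]{Se}, there is a Zariski dense set of primes $\fp$ with the following property: for a suitable $v'$ above $\fp$, some Frobenius $\gamma'$ at $v'$ agrees with $\gamma$ on $\Sigma$. We show that $\varphi_{v'}=\varphi$ on $\Lambda$ for these primes.

The point $\gamma y_j-y_j=\gamma'y_j-y_j$ lies in $W$, so it is fixed by both retractions. Using \eqref{commute} we get
$$(\gamma'-1)\varphi_{v'}(y_j)=\gamma'y_j-y_j=(\gamma-1)\varphi(y_j)=(\gamma'-1)\varphi(y_j).$$
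Thus $\gamma'$ fixes $\varphi_{v'}(y_j)-\varphi(y_j)$. But $\gamma'$ fixes no element of $W$ of order $\ell^{d+1}$, since $\gamma$ fixes none. So this difference is killed by $\ell^d$, which says that $\varphi_{v'}(x_j)=\varphi(x_j)$. Hence $N_{\fp,\ell}=\Lambda\cap\ker\varphi$, and Theorem B is reduced to Claim~\ref{kummer}.

\vspace{4mm}
To prove Claim~\ref{kummer}, let $G$ be the image of $G_k$ in $\GL(V)$, and let $\delta:\Lambda\otimes\IQ_\ell\to H^1(G_k,V)$ be the Kummer map to continuous cohomology. It sends $x\in\Lambda$ to the class of $g\mapsto(gz_n-z_n)_n$, where $z_0=x$ and $\ell z_{n+1}=z_n$. This map is $R_\ell$--linear. On the kernel of $G_k\to G$, the class $\delta(y)$ restricts to the homomorphism $\tau\mapsto c_\tau(y)$. Here the elements of $H$ are extended linearly to $\Lambda\otimes\IQ_\ell$. We shall verify three properties:
\begin{enumerate}
\item[(K1)] For every $r$, each $G$--stable subspace of $V^r$ is the kernel of an idempotent in $\Mat(r,R_\ell)$.
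\item[(K2)] If $\delta(y)=0$, then $h(y)=0$ for every $h\in H$.
\item[(K3)] The group $H^1(G,V)$ is zero.
\end{enumerate}
They imply the claim as follows. Evaluation at the generators $x_1,\dots,x_r$ embeds $H$ in $V^r$. The $\IQ_\ell$--span of $C$ is $G$--stable, because $c_{g\tau g^{-1}}=g\circ c_\tau$. By (K1) it is the kernel of a matrix $(e_{ij})$ over $R_\ell$. Let $y$ be one of the elements $\sum_je_{ij}x_j$ of $\Lambda\otimes\IQ_\ell$. All $c_\tau$ vanish on $y$, so $\delta(y)$ is inflated from $G$, and it is zero by (K3). By (K2) every $h\in H$ vanishes on $y$. Therefore $H$ lies in the kernel of $(e_{ij})$. So the $\IZ_\ell$--module $C$ spans $H$, and hence it is open.

\vspace{4mm}
Property (K3) is a consequence of (K1). Indeed, (K1) shows that $V$ is a semisimple $G$--module. By Clifford's theorem it is semisimple under every open normal subgroup, hence under the Lie algebra $\fg$ of $G$, and so $\fg$ is reductive. A non-zero vector killed by $\fg$ would be fixed by a power $\sigma^N$ of a Frobenius. The line it spans would map onto an infinite subgroup of $W$ fixed by $\sigma^N$, which is impossible. A semisimple module without invariants over a reductive Lie algebra has no cohomology \cite[Theorem 10]{HS}, so $H^1(\fg,V)=0$. A continuous cocycle of $G$ is analytic, and its derivative is a coboundary. The cocycle is then a coboundary on an open subgroup, and by averaging it is one on $G$.

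For $\ell\neq p$, property (K1) follows from the theorem of Zarhin and Mori that $V$ is semisimple with commutant $R_\ell$, see \cite{Za}. Property (K2) holds in this case because $\Lambda$ is finitely generated, which makes $\delta$ injective.

\vspace{4mm}
We are left with (K1) and (K2) for $\ell=p$, where $\delta$ need not be injective. We work with convergent $F$--isocrystals on $U$, for the absolute Frobenius, and we may shrink $U$. If $\cE$ has constant non-negative slopes, we write $\cE^0$ for its unit-root subobject. We use the following known results.
\begin{itemize}
\item The contravariant Dieudonn\'e functor $\ID$ is fully faithful on $p$--divisible groups over $U$ up to isogeny \cite{BM}. Overconvergent $F$--isocrystals form a full subcategory of the convergent ones \cite{Ke}. Unit-root $F$--isocrystals are equivalent to continuous $p$--adic representations of $\pi_1(U)$ \cite{Cr}.
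\item The $F$--isocrystal $\cM:=\ID(\cA[p^\infty])$ is overconvergent, and it is semisimple in the overconvergent category (see \cite[\S1.4]{Am}). Its endomorphisms are the maps $\ID(a)$ with $a\in R_p$ \cite[Theorem 2.6]{dJ}. So each overconvergent subobject of $\cM$ is the image of $\ID(e)$ for an idempotent $e\in R_p$. The subobject $\cM^0$ corresponds to the dual of $V$.
\item For $y\in\Lambda$, the $p$--divisible group of the $1$--motive $[\IZ\to\cA]$ defined by $y$ gives an extension
$$0\longrightarrow\mathbf 1\longrightarrow\cE_y\longrightarrow\cM\longrightarrow0 ,$$
and by linearity we get such an extension for every $y\in\Lambda\otimes\IQ_p$. Its pull-back along $\ID(a)$ is $\cE_{ay}$. Its unit-root part is dual to the extension of $\IQ_p$ by $V$ with class $\delta(y)$. The $F$--isocrystal $\cE_y$ is overconvergent. The extension splits only for $y=0$, because $\ID$ is fully faithful and the flat Kummer map is injective. For all this see \cite[\S1.4 and \S\S2--4]{Am}.
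\item Let $\cE$ be overconvergent with constant slopes and let $\cN$ be a convergent subobject. Let $\overline{\cN}$ be the smallest overconvergent subobject of $\cE$ containing $\cN$. Then $\cN$ and $\overline{\cN}$ have the same subobject of minimal slope \cite[Theorem 1.2.2]{DA}. In particular, if the slopes of $\cE$ are non-negative and $\cN\subseteq\cE^0$, then $\overline{\cN}^{\,0}=\cN$.
\end{itemize}

To prove (K1) we may replace $A$ by $A^r$, and so assume $r=1$. Let $Y\subseteq V$ be a $G$--stable subspace. Its annihilator in the dual of $V$ corresponds to a subobject $\cN$ of $\cM^0$. Write $\overline{\cN}$ as the image of $\ID(e)$ with $e\in R_p$ idempotent. Passing to unit-root parts gives $\cN=\overline{\cN}^{\,0}=\ID(e)\cM^0$. So the annihilator of $Y$ is the image of the transpose of $e$, that is, $Y=\ker e$.

To prove (K2), suppose that $\delta(y)=0$. Then $\cE_y^0=\mathbf 1\oplus\cN$, where $\cN$ maps isomorphically onto $\cM^0$. Form $\overline{\cN}$ inside $\cE_y$. The intersection $\overline{\cN}\cap\mathbf 1$ is unit-root, so it is contained in $\overline{\cN}^{\,0}=\cN$ and must be zero. Hence $\overline{\cN}$ maps isomorphically onto an overconvergent subobject of $\cM$ which contains $\cM^0$. Write this subobject as the image of $\ID(e)$ with $e\in R_p$ idempotent. Since it contains $\cM^0$, the element $e$ acts as the identity on $V$. Since $\cE_y$ splits over it, the pull-back $\cE_{ey}$ splits, and so $ey=0$. For every $h\in H$ we conclude that
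$$h(y)=e\,h(y)=h(ey)=0 .$$
This establishes Claim~\ref{kummer}, and with it both theorems and both corollaries.

\end{document}
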